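\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{{\epsilon}}

\title{A short proof of stable large deviations for deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the large deviation theorem of Imbierski and Terhesiu for ergodic sums of observables in the domain of attraction of an $\alpha$-stable law. The proof needs fewer hypotheses on the transfer operator, gives a smaller error term and covers every $\alpha\in(0,2]$. For Gibbs-Markov maps and $\alpha<2$, it yields the same asymptotics as for independent random variables, in the whole large deviation range.
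\end{abstract}

\section{Introduction}

The aim of this note is to give a simple proof of the stable large deviations (LD) obtained in~\cite{IT24} for a class of dynamical systems that includes Gibbs-Markov maps.

We begin with the independent case, which also fixes the notation. Let $\alpha\in(0,2]$ and let $X$ be a real random variable with $\E(X^2)=\infty$ such that, as $x\to\infty$,
\begin{equation}\label{eq:tails}
\cP(X>x)=(p+o(1))\ell(x)x^{-\alpha},\qquad \cP(X<-x)=(q+o(1))\ell(x)x^{-\alpha}.
\end{equation}
Here $\ell$ is slowly varying, $p,q\ge0$ and $p+q=1$. Put
\[
G(x)=\ell_0(x)x^{-\alpha},\qquad
\ell_0(x)=\begin{cases}\ell(x),&\alpha<2,\\ 1+\int_1^{1+x}\ell(u)u^{-1}\,du,&\alpha=2.\end{cases}
\]
The scaling sequence $a_n\to\infty$ and the centring sequence $b_n$ are given by
\begin{equation}\label{eq:anbn}
nG(a_n)\to1,\qquad
b_n=\begin{cases}0,&\alpha<1,\\ n\E(X1_{\{|X|\le a_n\}}),&\alpha=1,\\ n\E(X),&\alpha>1.\end{cases}
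\end{equation}
If $S_n$ is the sum of $n$ independent copies of $X$, then $(S_n-b_n)/a_n$ converges in distribution to an $\alpha$-stable law. Throughout, $N=N(n)$ is any sequence with $N/a_n\to\infty$.

\begin{thm}\label{thm:iid}
If $\alpha<2$ and $p>0$, then $\cP(S_n-b_n>N)\sim n\cP(X>N)$.
\end{thm}

For $\alpha\ne1$ this is classical, see~\cite{Heyde,Nagaev}; the general case $\alpha=1$ is due to Berger~\cite{Berger}. For $\alpha=2$ there is an additional Gaussian term, see~\cite{Roz}. We do not use these results.

For stationary sequences, LD under anti-clustering and limit conditions were proved by Mikosch and Wintenberger~\cite{MW}, building on work of Jakubowski~\cite{Jak}. For dynamical systems, Imbierski and Terhesiu~\cite{IT24} obtained a version of Theorem~\ref{thm:iid} with an additional error term, for $\alpha\ne1$. Their proof combines the i.i.d.\ theorem with the Fourier method developed for local large deviations in~\cite{MT}. The same authors study error rates for i.i.d.\ sums with $\alpha=1$ in~\cite{IT25}. Recently, Freitas, Freitas, Muhammad and Todd~\cite{FFMT} used tail processes to obtain LD for dynamical systems in which extreme values may cluster. Their hypotheses are of a different kind from the ones considered here.

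Our main result is Theorem~\ref{thm:main}. For Gibbs-Markov maps it reads as follows (the definitions are in Subsection~\ref{sec:GM}).

\begin{thm}\label{thm:GM}
Let $(T,\Omega,\mu)$ be a mixing, probability-preserving Gibbs-Markov map. Let $v:\Omega\to\R$ satisfy $\int v^2\,d\mu=\infty$, the tail condition~\eqref{eq:tails} with $\alpha\in(0,2]$, and the local Lipschitz condition~\eqref{eq:lip}. Set $v_n=\sum_{j=0}^{n-1}v\circ T^j$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
\mu(v_n-b_n>N)&=n\mu(v>N)+o\big(n\ell_0(N)N^{-\alpha}\big),\\
\mu(v_n-b_n<-N)&=n\mu(v<-N)+o\big(n\ell_0(N)N^{-\alpha}\big).
\end{aligned}
\end{equation}
The same holds with non-strict inequalities in any of the events.
\end{thm}

\begin{cor}
If moreover $\alpha<2$ and $p>0$, then $\mu(v_n-b_n>N)\sim n\mu(v>N)$ whenever $N/a_n\to\infty$.
\end{cor}

\begin{rmk}\label{rmk:compare}
In~\cite[Theorems 1.3 and 3.1]{IT24}, one has $\alpha\neq1$ and $v$ is normalised so that $b_n=0$. The error term there is, for any $\delta>0$,
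\[
\begin{array}{ll}
o(n\ell(N)N^{-\alpha})+O((\log N)\ell(N)N^{-\alpha}),&\alpha\in(0,1),\\[1mm]
o(n\ell(N)N^{-\alpha})+O(N^{-\alpha+\delta}),&\alpha\in(1,2),\\[1mm]
O(n\ell_0(N)N^{-2})+O(n(\log N)N^{-2})+O(N^{-2+\delta}),&\alpha=2.
\end{array}
\]
So~\eqref{eq:main} implies each of these estimates. As in~\cite{IT24}, the result for $\alpha=2$ is a bound and not an asymptotic equivalence.
\end{rmk}

In~\cite{IT24}, the indicator function of $(N,\infty)$ is smoothed on a scale that does not grow with $N$. This leads to oscillatory integrals, whose analysis requires derivatives and moduli of continuity of the eigenvalues and spectral projections of perturbed transfer operators. We smooth on the scale $\eta N$, with $\eta$ small and fixed. The cost is small because the tails vary regularly, and the resulting Fourier integral can be estimated by taking absolute values. The proof has two steps.
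\begin{enumerate}
\item Show that LD hold for any sequence whose characteristic functions are within $O(n|t|^{2\beta})$ of those of $S_n$, for a suitable $\beta$: see Section~\ref{sec:char}.
\item Obtain this bound for $v_n$ by induction on $n$, using only the spectral gap of the unperturbed transfer operator: see Section~\ref{sec:abstract}.
\end{enumerate}

The tools are classical. Step 1 is modelled on the way L\'evy measures are read off from characteristic functions in the theory of triangular arrays~\cite{GK}; a different Tauberian approach to LD appears in~\cite{CP}. Step 2 is a finite-time version of the standard comparison between the leading eigenvalue of the perturbed transfer operator and the characteristic function of $v$, see~\cite{AD,Gou,MT}. The idea of comparing $v_n$ with $S_n$ through characteristic functions to obtain LD comes from~\cite{IT24}.

\paragraph{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for all large $n$ (or $x$), where $C$ does not depend on $n$, $x$ or the Fourier variable. We call $\beta$ \emph{admissible} if $\alpha/2<\beta\le1$ when $\alpha<2$, and if $\beta=1$ when $\alpha=2$.

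\section{From characteristic functions to large deviations}\label{sec:char}

Let $X$ be as in the introduction and let $\Psi(t)=\E(e^{itX})$. This section proves the following criterion, which involves no dynamics. Taking $Z_n=S_n$ in it gives Theorem~\ref{thm:iid}.

\begin{prop}\label{prop:crit}
Let $Z_n$ be real random variables with $\E|Z_n|^r<\infty$ for some $r>0$. Suppose that there are $C>0$ and an admissible $\beta$ such that
\begin{equation}\label{eq:crit}
\big|\E(e^{itZ_n})-\Psi(t)^n\big|\le Cn|t|^{2\beta}\quad\text{for all }n\ge1,\ t\in\R.
\end{equation}
Then
\[
\cP(Z_n-b_n>N)=n\cP(X>N)+o(nG(N)),
\]
and likewise for the left tail. Either inequality may be made non-strict.
\end{prop}

We recall the facts on regular variation that we need from~\cite[Section 1.5]{BGT}. The function $\ell_0$ is slowly varying and $\ell\ll\ell_0$. When $\alpha=2$ we have $\ell_0(x)\to\infty$, because $\E(X^2)=\infty$. Integration by parts and Karamata's theorem give
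\begin{align}
\E(|X|^r1_{\{|X|>x\}})&\ll x^rG(x)&&\text{if }0<r<\alpha,\label{eq:K1}\\
\E(|X|^r1_{\{|X|\le x\}})&\ll x^rG(x)&&\text{if }r>\alpha\text{ or }r=\alpha=2.\label{eq:K2}
\end{align}
By Potter's bounds, for every $\delta>0$,
\begin{equation}\label{eq:potter}
(a_n/N)^{\alpha+\delta}\ll G(N)/G(a_n)\sim nG(N).
\end{equation}

Fix $\gamma\in(\alpha/2,\alpha)$, with $\gamma>1$ if $\alpha>1$, and write $c_n=b_n/n$.

\begin{lemma}\label{lem:one}
We have $nc_n^2\ll a_n^2$ and, for all $t\in\R$,
\[
n|\Psi(t)-e^{itc_n}|\ll|a_nt|^\gamma+|a_nt|^2.
\]
\end{lemma}

\begin{proof}
Let $A=\{|X|\le a_n\}$. Then $c_n^2\ll\E(X^21_A)$. Indeed, for $\alpha=1$ this is the Cauchy-Schwarz inequality, and otherwise $c_n$ is constant while $\E(X^21_A)\to\infty$. Since $G(a_n)\sim1/n$, the first claim follows from~\eqref{eq:K2}.

Hence $n|e^{itc_n}-1-itc_n|\ll|a_nt|^2$, and it remains to estimate
\[
\Psi(t)-1-itc_n=\E(e^{itX}-1-itX\chi),
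\]
where $\chi$ is $0$, $1_A$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Off $A$, the integrand has modulus at most $2|tX|^\gamma$. On $A$, it has modulus at most $|tX|^r$, where $r=1$ if $\alpha<1$ and $r=2$ if $\alpha\ge1$. By~\eqref{eq:K1} and~\eqref{eq:K2} with $x=a_n$,
\[
n|\Psi(t)-1-itc_n|\ll|a_nt|^\gamma+|a_nt|^r.
\]
This suffices because $\gamma\le r\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Put $W_n=Z_n-b_n$, $Y_n=X-c_n$ and
\[
U_n(t)=\E(e^{itW_n}-1)-n\E(e^{itY_n}-1).
\]
For $|z|\le1$,
\[
|z^n-1-n(z-1)|=|z-1|\,\Big|\sum_{j=0}^{n-1}(z^j-1)\Big|\le n^2|z-1|^2.
\]
Take $z=\E(e^{itY_n})=e^{-itc_n}\Psi(t)$. By~\eqref{eq:crit}, $|\E(e^{itW_n})-z^n|\le Cn|t|^{2\beta}$. Together with Lemma~\ref{lem:one}, this gives
\begin{equation}\label{eq:U}
|U_n(t)|\ll n|t|^{2\beta}+|a_nt|^{2\gamma}+|a_nt|^4\quad\text{for all }t\in\R.
\end{equation}

\medskip\noindent\textbf{Smooth test functions.}
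Fix a $C^\infty$ function $F$ with $F(0)=0$ and $F'$ compactly supported. By Fourier inversion, $F'(x)=\int_\R k(s)e^{isx}\,ds$ for a Schwartz function $k$, and so
\[
F(x)=\int_\R k(s)\frac{e^{isx}-1}{is}\,ds.
\]
For $0<r\le1$ we have $|e^{isx}-1|\le2|sx|^r$, and for small $r$ both $W_n$ and $Y_n$ have a finite $r$-th moment. Thus Fubini's theorem applies:
\[
\E F(W_n/N)-n\E F(Y_n/N)=\int_\R k(s)\frac{U_n(s/N)}{is}\,ds.
\]
The function $|k(s)|(|s|^{2\beta-1}+|s|^{2\gamma-1}+|s|^3)$ is integrable, and $a_n\le N$ for large $n$. Therefore~\eqref{eq:U} yields
\begin{equation}\label{eq:smooth}
\E F(W_n/N)-n\E F(Y_n/N)=O\big(nN^{-2\beta}+(a_n/N)^{2\gamma}\big)=o(nG(N)).
\end{equation}
In the last step, $N^{-2\beta}=o(G(N))$ because either $2\beta>\alpha$, or $2\beta=\alpha=2$ and $\ell_0(N)\to\infty$. The second term is handled by~\eqref{eq:potter} with $\delta<2\gamma-\alpha$.

\medskip\noindent\textbf{Indicator functions.}
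Fix $\eta\in(0,1/4)$ and choose $C^\infty$ functions $F_\pm$ with
\[
1_{[1+\eta,\infty)}\le F_-\le1_{(1,\infty)}\le1_{[1,\infty)}\le F_+\le1_{(1-\eta,\infty)}.
\]
By Lemma~\ref{lem:one}, $|c_n|\le\eta N$ for large $n$. Applying~\eqref{eq:smooth} to $F_-$ and $F_+$, we obtain
\begin{align*}
\cP(W_n>N)&\ge n\cP(X>(1+2\eta)N)-o(nG(N)),\\
\cP(W_n\ge N)&\le n\cP(X>(1-2\eta)N)+o(nG(N)).
\end{align*}
Both $n\cP(X>N)$ and $n\cP(X\ge N)$ lie between the two main terms on the right. By~\eqref{eq:tails}, these main terms differ by
\[
\big(p(1-2\eta)^{-\alpha}-p(1+2\eta)^{-\alpha}+o(1)\big)\,n\ell(N)N^{-\alpha}.
\]
Divide by $nG(N)$, and let $n\to\infty$ and then $\eta\to0$. This proves the statements on the right tail. For the left tail, replace $X$, $Z_n$, $b_n$ by $-X$, $-Z_n$, $-b_n$.
\end{proof}

\section{Abstract set-up for dynamical systems}\label{sec:abstract}

Consider a map $T$ preserving a probability measure $\mu$ on $\Omega$, and a measurable function $v:\Omega\to\R$. Let $v_n=\sum_{j=0}^{n-1}v\circ T^j$. The transfer operator $R$ on $L^1(\mu)$ is determined by $\int(Rf)h\,d\mu=\int f\,(h\circ T)\,d\mu$ for $h\in L^\infty$, and we set $R(t)f=R(e^{itv}f)$.

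Let $\cB\subset L^\infty$ be a Banach space which contains the constants and whose norm satisfies $|f|_\infty\le\|f\|$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] $\int v^2\,d\mu=\infty$, and $X=v$ satisfies~\eqref{eq:tails} for some $\alpha\in(0,2]$.
\item[(H2)] There are $\eps,C>0$ and an admissible $\beta$ such that, for $|t|\le\eps$, the operator $R(t)$ is bounded on $\cB$ and $\|R(t)-R\|\le C|t|^\beta$.
\item[(H3)] On $\cB$, the operator $R$ has $1$ as a simple eigenvalue, and the rest of its spectrum lies in a disk $\{|z|\le\rho\}$ with $\rho<1$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (H1)--(H3) and let $N/a_n\to\infty$. Then~\eqref{eq:main} holds, with strict or non-strict inequalities in any of the events.
\end{thm}

\begin{rmk}\label{rmk:hyp}
Hypotheses (H1) and (H3) are those of~\cite{IT24}, except that we allow $\alpha=1$. Our (H2) is weaker than the one there. For $\alpha<1$, that hypothesis includes $\|R(t)-R\|\le C|t|^\alpha\ell(1/|t|)$, so any $\beta\in(\alpha/2,\alpha)$ works. For $\alpha>1$, it includes $\|R'(t)\|\le C$ near $0$, so $\beta=1$ works. In view of Remark~\ref{rmk:compare}, Theorem~\ref{thm:main} contains~\cite[Theorem 3.1]{IT24}.
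\end{rmk}

\subsection{Comparing $\int e^{itv_n}\,d\mu$ with $\Psi(t)^n$}

Write $\Psi(t)=\int e^{itv}\,d\mu$.

\begin{lemma}\label{lem:dyn}
Assume (H2) and (H3). There is $C'>0$ such that
\[
\Big|\int e^{itv_n}\,d\mu-\Psi(t)^n\Big|\le C'n|t|^{2\beta}\quad\text{for all }n\ge1,\ t\in\R.
\]
\end{lemma}

\begin{proof}
By (H3), $R^k$ converges exponentially fast in operator norm to a projection $P$ onto the constants. Since $R$ preserves integrals, $Pf=\int f\,d\mu$. Let
\[
K=\sum_{k\ge0}\|R^k-P\|<\infty,\qquad \Delta=R(t)-R.
\]
By (H2), there is $t_0\in(0,\eps]$ such that $K\|\Delta\|\le1/2$ for $|t|\le t_0$. For $|t|>t_0$ the claim is trivial, its left side being at most $2$. So fix $|t|\le t_0$ and put
\[
f_n=R(t)^n1=R^n(e^{itv_n}),\qquad \phi_n=\int f_n\,d\mu=\int e^{itv_n}\,d\mu.
\]

We first show that $f_n$ is almost constant, uniformly in $n$. From $f_{j+1}=Rf_j+\Delta f_j$ and $R1=1$ we get $f_n=1+\sum_{j<n}R^{n-1-j}\Delta f_j$. Subtracting the integral of each side gives
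\[
f_n-\phi_n=\sum_{j=0}^{n-1}(R^{n-1-j}-P)\Delta f_j.
\]
Suppose that $\|f_j\|\le2\|1\|$ for all $j<n$. Then
\begin{equation}\label{eq:const}
\|f_n-\phi_n\|\le2K\|1\|\,\|\Delta\|\le\|1\|,
\end{equation}
and so $\|f_n\|\le2\|1\|$, because $|\phi_n|\le1$. By induction,~\eqref{eq:const} holds for every $n\ge0$.

Next, $\int R(t)1\,d\mu=\Psi(t)$ and $\int R(f_n-\phi_n)\,d\mu=0$. Hence
\[
\phi_{n+1}-\Psi(t)\phi_n=\int R(t)(f_n-\phi_n)\,d\mu=\int\Delta(f_n-\phi_n)\,d\mu.
\]
By~\eqref{eq:const}, this has modulus at most $2K\|1\|\,\|\Delta\|^2$. As $\phi_0=1$ and $|\Psi(t)|\le1$, iteration gives $|\phi_n-\Psi(t)^n|\le2K\|1\|\,n\|\Delta\|^2$. Now use (H2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By (H1) and the invariance of $\mu$, we have $\int|v_n|^r\,d\mu<\infty$ for $0<r<\alpha$. Lemma~\ref{lem:dyn} is condition~\eqref{eq:crit} for $X=v$ and $Z_n=v_n$. The theorem follows from Proposition~\ref{prop:crit}.\qed

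\section{Applications}

\subsection{Gibbs-Markov maps}\label{sec:GM}

Let $\{\Omega_j\}$ be a finite or countable partition of $\Omega$ into sets of positive measure. Let $s(y,y')$ be the first time $n\ge0$ at which $T^ny$ and $T^ny'$ belong to different elements of the partition. We assume that this time is finite for $y\ne y'$, and set $d_\theta=\theta^{s}$ for $\theta\in(0,1)$. The probability-preserving map $T$ is \emph{Gibbs-Markov} if, for some $\theta\in(0,1)$ and $C>0$:
\begin{itemize}
\item $T$ maps each $\Omega_j$ bijectively and bimeasurably onto a union of partition elements, and $\inf_j\mu(T\Omega_j)>0$;
\item the inverse Jacobian $g=d\mu/d(\mu\circ T)$ satisfies $|\log g(y)-\log g(y')|\le Cd_\theta(y,y')$ whenever $y,y'$ lie in the same $\Omega_j$.
\end{itemize}
These properties persist when $\theta$ is increased.

Let $\cB_\theta$ be the space of bounded functions that are $d_\theta$-Lipschitz on each $\Omega_j$, uniformly in $j$. Its norm is the supremum norm plus the supremum of these Lipschitz constants. We use the standard fact that (H3) holds on $\cB_\theta$ when $T$ is mixing, see~\cite[Section 1]{AD}.

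Let $D_jv$ be the $d_\theta$-Lipschitz constant of $v$ on $\Omega_j$. The regularity condition in Theorem~\ref{thm:GM} is that, for some $C>0$,
\begin{equation}\label{eq:lip}
D_jv\le C\big(1+\inf\nolimits_{\Omega_j}|v|\big)\quad\text{for all }j.
\end{equation}
It holds if $\sup_jD_jv<\infty$, and also if $D_jv\le C\inf_{\Omega_j}|v|$. So it is implied by the assumptions in~\cite[Section 4.1]{IT24}. Theorem~\ref{thm:GM} follows from Theorem~\ref{thm:main} and the next proposition, in which we pass from $\theta$ to $\theta^\beta$ as in~\cite{Gou}.

\begin{prop}
Let $T$ be a mixing Gibbs-Markov map and let $v$ satisfy (H1) and~\eqref{eq:lip}. Put $\beta=1$ if $\alpha>1$ and $\beta=3\alpha/4$ if $\alpha\le1$. Then (H2) and (H3) hold on $\cB=\cB_{\theta^\beta}$.
\end{prop}

\begin{proof}
Since $T$ is also Gibbs-Markov for the parameter $\theta^\beta$, only (H2) needs proof. Note that $\beta$ is admissible and $\beta<\alpha$. We have
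\[
Rf(x)=\sum_{j:\,x\in T\Omega_j}g(y_j)f(y_j),
\]
where $y_j$ is the preimage of $x$ in $\Omega_j$. Taking $f=1_{\Omega_j}$ and integrating, the defining properties of $T$ give
\[
g(y)\ll\mu(\Omega_j),\qquad |g(y)-g(y')|\ll\mu(\Omega_j)d_\theta(y,y')\qquad\text{for }y,y'\in\Omega_j,
\]
uniformly in $j$. Points $x,x'$ in one partition element have preimages in the same sets $\Omega_j$, and $d_\theta(y_j,y_j')\le d_\theta(x,x')$. It follows that, for $f\in\cB$,
\[
\|R(t)f-Rf\|=\|R((e^{itv}-1)f)\|\ll\|f\|\sum_j\mu(\Omega_j)\,\|(e^{itv}-1)1_{\Omega_j}\|.
\]
By the inequality $|e^{ia}-e^{ib}|\le2|a-b|^\beta$ and~\eqref{eq:lip},
\[
\|(e^{itv}-1)1_{\Omega_j}\|\le2|t|^\beta\big(\sup\nolimits_{\Omega_j}|v|^\beta+(D_jv)^\beta\big)\ll|t|^\beta\big(1+\inf\nolimits_{\Omega_j}|v|\big)^\beta.
\]
Thus $\|R(t)-R\|\ll|t|^\beta\int(1+|v|)^\beta\,d\mu$, and the integral is finite because $\beta<\alpha$.
\end{proof}

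\subsection{AFU maps}

The other application in~\cite{IT24} concerns topologically mixing AFU maps~\cite{Zw}. These are piecewise monotone, piecewise $C^2$, uniformly expanding interval maps with finitely many branch images and with $T''/(T')^2$ bounded. Let $\mu$ be the absolutely continuous invariant probability measure. Suppose that $v$ satisfies (H1) with $\alpha\ne1$ and has uniformly bounded variation on the intervals of monotonicity.

By~\cite[Proposition 3.11]{MT}, on the space of functions of bounded variation (H3) holds, and $\|R(t)-R\|$ is $O(|t|^\alpha\ell(1/|t|))$ for $\alpha<1$ and $O(|t|)$ for $\alpha>1$, as $t\to0$. This gives (H2) as in Remark~\ref{rmk:hyp}. Hence~\eqref{eq:main} holds for these maps as well.

\end{document}
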